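\documentclass[10pt,a4paper,oneside,notitlepage]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem*{InTheo}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}

\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\newtheorem{Not}[Theo]{Notation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{The dimension of the Galois closure of a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra of rank $n$ over a field. Bhargava and Satriano defined
its Galois closure $G(A)$ and asked two questions about the dimension: is the
largest value independent of the characteristic, and is the smallest value
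$n!$? We show that the first answer is yes, by giving an explicit basis over
$\Z$, and we do the same for the intermediate closures of Gioia. We answer the
second question up to an exponential factor: every $A$ satisfies
$\dim G(A)\geq (e/4)^n\,n!$. We prove the exact bound $n!$ for all local
algebras of large rank that are compressed or satisfy $\m^4=0$, and for all
algebras of rank at most $10$ in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

A separable field extension of degree $n$ with Galois group $S_n$ has a Galois
closure of degree $n!$. The subfield generated by $m$ of the conjugates of the
extension has degree $(n)_m=n(n-1)\cdots(n-m+1)$.

Manjul Bhargava and Matthew Satriano \cite{BS} extended the first construction
to every commutative algebra $A$ of rank $n$ over a ring. We denote their
closure by $G(A)$. Alberto Gioia \cite{Gi} extended the second one, obtaining
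the $m$-closures $A^{(m)}$, with $A^{(n)}=G(A)$. These constructions commute
with base change, but over a field their dimensions depend on $A$.

The dimension of $G(A)$ is largest for
$A=K[x_1,\ldots,x_{n-1}]/(x_1,\ldots,x_{n-1})^2$. It is computed in \cite{BS}
when $n!$ is invertible in $K$, and \cite[Question 2]{BS} asks whether the
answer is the same in every characteristic. In the other direction,
\cite[Question 3]{BS} asks whether $\dim G(A)\geq n!$ always holds, and
\cite[Section 7]{Gi} asks the same about the inequality
$\dim A^{(m)}\geq (n)_m$. By semicontinuity these inequalities hold when $A$ is
smoothable, that is, a limit of \'etale algebras. This settles $n\leq 7$ in
characteristic different from $2$ and $3$ \cite{BS}. Smoothable algebras are
rare, however. They form a component of dimension $n^2$ in a moduli space of
dimension $\frac{2}{27}n^3+O(n^{8/3})$, see \cite{Po}. The only lower bound for
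arbitrary algebras that we know of in the literature is $A^{(m)}\neq 0$
\cite[Proposition 4.16]{Gi}.

Our results are the following. Since dimensions do not change under field
extension, we state them over an algebraically closed field.

\begin{InTheo}
Let $A$ be an algebra of rank $n\geq1$ over an algebraically closed field $K$,
and let $0\leq m\leq n$.
\begin{enumerate}
\item The largest possible value of $\dim A^{(m)}$ is an explicit number
$D(n,m)$ that does not depend on $K$. We have
$D(n,n)=n^{\,n-(1+o(1))\sqrt n}$.
\item We have $\dim A^{(m)}\geq 2^{-m}(n)_m$ and $\dim G(A)\geq (e/4)^n\,n!$.
\item There is an absolute constant $n_0$ such that $\dim G(A)\geq n!$ whenever
$n\geq n_0$ and $A$ is a local algebra that is compressed or whose maximal
ideal $\m$ satisfies $\m^4=0$.
\item If $n\leq 10$ and $K$ has characteristic zero, then $\dim G(A)\geq n!$.
\end{enumerate}
\end{InTheo}

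Part (1) answers Question 2. By part (2) the dimension of $G(A)$ always lies
between $(n/4)^n$ and $n^n$. Part (3) covers, in large rank, the classical
sources of non-smoothable algebras. These are the compressed algebras of
Anthony Iarrobino \cite{Ia1,Ia2} and the algebras with $\m^3=0$, which account
for the term $\frac2{27}n^3$ above. We do not settle Question 3 in general.

Section \ref{sec-prelim} fixes notation and describes the closures of a local
algebra. In Section \ref{sec-max} we prove part (1). We give a list of
monomials, defined by means of increasing subsequences, that spans every
$m$-closure and is a basis in the most degenerate case.

Section \ref{sec-lower} contains the proof of part (2), together with a
weighted inequality that takes the Hilbert function of $A$ into account. We
apply this inequality in Section \ref{sec-large} to obtain a stronger form of
part (3). Finally, Section \ref{sec-examples} gives explicit computations,
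including those that prove part (4).

\section{Preliminaries}\label{sec-prelim}

Rings and algebras are commutative, associative and unital. The letter $K$
denotes an algebraically closed field of any characteristic, and $K$-algebras
are finite-dimensional. We always assume $0\leq m\leq n$. The Hilbert function
of a local $K$-algebra with maximal ideal $\m$ is $h_k=\dim\m^k/\m^{k+1}$, with
$h_k=0$ for $k<0$.

We use the following facts from \cite[Sections 3 and 4]{Gi}. The algebra
$A^{(m)}$ is a quotient of $A^{\otimes m}$ and its formation commutes with base
change. Hence its dimension is upper semicontinuous in families. This dimension
is $(n)_m$ when $A$ is \'etale. By the product formula we have
\begin{equation}\label{eq-product}
\dim(A_1\times A_2)^{(m)}=\sum_{k=0}^m\binom mk
\dim A_1^{(k)}\,\dim A_2^{(m-k)},
\end{equation}
where the $k$-closure of an algebra of rank less than $k$ is zero. In
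particular the ratio $\rho(A)=\dim G(A)/n!$ satisfies
\begin{equation}\label{eq-rho}
\rho(A_1\times A_2)=\rho(A_1)\rho(A_2).
\end{equation}

\begin{Not}\label{not-words}
Let $B$ be an algebra over a ring $R$, free with basis
$b_0=1,b_1,\ldots,b_{r-1}$. For a word $u=u_1\cdots u_N$ in the letters
$0,\ldots,r-1$ put $b_u=b_{u_1}\otimes\cdots\otimes b_{u_N}$. These
\emph{monomials} form a basis of $B^{\otimes N}$.

Suppose now that $R$ is $\Z$ or a field, and that $b_1,\ldots,b_{r-1}$ span a
nilpotent ideal $\m$. For a local $K$-algebra we always choose the basis in this
way. Let $\gamma=\sum_{i\geq1}X_ib_i$, and let $\gamma_p\in B^{\otimes N}[X]$ be
its image under the $p$-th natural map. Write
\[
E_N=\prod_{p=1}^N(1+\gamma_p)=\sum_{\nu}\sigma_\nu X^\nu ,
\]
where $\nu$ runs over $\Z_{\geq0}^{r-1}$, and put $|\nu|=\sum\nu_i$. Then
$\sigma_\nu$ is the sum of the $b_u$ for which each letter $i\geq1$ occurs
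$\nu_i$ times in $u$. So the $\sigma_\nu$ with $|\nu|\leq N$ form a basis of the
ring $\Gamma^N=(B^{\otimes N})^{S_N}$, which has rank $\binom{N+r-1}{r-1}$.
Those with $\nu\neq0$ span the intersection of $\Gamma^N$ with the kernel of
$B^{\otimes N}\to R$. This is a nilpotent ideal $\Gamma^N_+$ of $\Gamma^N$. We
define
\[
G_N(B)=B^{\otimes N}/\Gamma^N_+B^{\otimes N}.
\]
A surjection $B\to B'$ of local $K$-algebras induces a surjection
$G_N(B)\to G_N(B')$.
\end{Not}

The algebras $G_N(B)$ appear in the work of Feigin and Loktev on Weyl modules
\cite{FL}, and as higher Galois closures in \cite{SS}. The description of $G(A)$
by symmetric tensors is also known, see \cite{Fe,Bi}. We need it in the
following form.

\begin{Lem}\label{lem-local}
Let $A=R\oplus\m$ be of rank $n$, with $R$ and $\m$ as in Notation
\ref{not-words}. Then $A^{(m)}$ is the quotient of $A^{\otimes m}$ by the ideal
generated by the coefficients of the $X^\nu$ in $E_m^{-1}$, for $|\nu|>n-m$. In
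particular $G(A)=G_n(A)$.
\end{Lem}
\begin{proof}
The generic element of $A$ is $X_0+\gamma$. Since $\gamma$ is nilpotent and $R$
is a domain, its characteristic polynomial is $(Z-X_0)^n$. Apply
\cite[Proposition 3.7 and Example 3.9]{Gi}, and replace $Z$ by $Z+X_0$ and
$\gamma$ by $-\gamma$. We find that $A^{(m)}$ is the largest quotient of
$A^{\otimes m}$ over which $\prod_p(Z+\gamma_p)$ divides $Z^n$. When it does
divide, the cofactor is homogeneous of degree $n-m$ in $X$ and $Z$, and setting
$Z=1$ shows that $E_m^{-1}$ has degree at most $n-m$. The converse follows by
homogenizing. For $m=n$ the condition says that $E_n=1$.
\end{proof}

We refer to \cite[Chapter 7]{St} for tableaux and Schur functions $s_\lambda$.
We write $f^\lambda$ for the number of standard tableaux of shape $\lambda$, and
$\bar\lambda$ for $\lambda$ with its first row removed. For a word $u$, let
$\ell(u)$ be the length of a longest weakly increasing subsequence. The
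Robinson--Schensted--Knuth correspondence is a bijection from words $u$ of
length $m$ to pairs $(P,Q)$ of tableaux of the same shape $\lambda\vdash m$,
with $P$ semistandard and $Q$ standard. The entries of $P$ are the letters of
$u$, and $\lambda_1=\ell(u)$.

\section{The maximal dimension}\label{sec-max}

Let $R_n=\Z[x_1,\ldots,x_{n-1}]/(x_1,\ldots,x_{n-1})^2$, with basis $b_0=1$ and
$b_i=x_i$. In this section we find a basis for each closure of $R_n$.

\begin{Def}
Let $u$ be a word of length $m$ in the letters $0,\ldots,n-1$, and let $z(u)$ be
the number of its zeros. We call $u$ \emph{admissible} if
\[
\ell(u)\leq z(u)+n-m .
\]
We denote the number of admissible words by $D(n,m)$.
\end{Def}

\begin{Theo}\label{theo-basis}
The monomials $b_u$ with $u$ admissible form a $\Z$-basis of $R_n^{(m)}$.
Moreover, for every $K$-algebra $A$ and every basis $b_0=1,b_1,\ldots,b_{n-1}$
of $A$, the $b_u$ with $u$ admissible span $A^{(m)}$.
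\end{Theo}

The proof rests on two lemmas. The first is a straightening argument of a
familiar kind. For a different ring with a basis governed by increasing
subsequences, see the work of Rhoades \cite{Rh}.

\begin{Lem}\label{lem-span}
The $b_u$ with $u$ admissible span $R_n^{(m)}$ over $\Z$.
\end{Lem}
\begin{proof}
We have $\gamma_p^2=0$, so $(1+\gamma_p)^{-1}=1-\gamma_p$ and
$E_m^{-1}(X)=E_m(-X)$. By Lemma \ref{lem-local}, the polynomial $E_m$ has degree
at most $n-m$ over $R_n^{(m)}$.

Suppose $u$ is not admissible. Choose a set $S$ of more than $z(u)+n-m$
positions on which $u$ is weakly increasing. Let $k$ be the number of zeros of
$u$ outside $S$, and let $y$ be the monomial obtained from $b_u$ by replacing
the factors in the positions of $S$ by $1$. Then
\[
y\prod_{p\in S}(1+\gamma_p)=E_m\cdot y\prod_{p\notin S}(1-\gamma_p).
\]
If $p\notin S$ and $u_p\neq0$, then $y\gamma_p=0$. So over $R_n^{(m)}$ the right
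hand side has degree at most $n-m+k$.

For $i\geq1$ let $\nu_i$ be the number of $p\in S$ with $u_p=i$. Then
\[
|\nu|=\#S-(z(u)-k)>n-m+k,
\]
and hence the coefficient of $X^\nu$ on the left is zero in $R_n^{(m)}$. This
coefficient is the sum of the $b_{u'}$, where $u'$ runs once through each word
obtained from $u$ by rearranging the letters in the positions of $S$. Among
these words $u$ comes first in lexicographic order. So $b_u$ is an integral
combination of later monomials, and we conclude by descending induction.
\end{proof}

\begin{Lem}\label{lem-rank}
We have $\dim_\Q R_n^{(m)}\otimes\Q\geq D(n,m)$.
\end{Lem}
\begin{proof}
Let $V=R_n\otimes\Q$. As a representation of $\mathrm{GL}(V)$, the space
$V^{\otimes m}$ is a direct sum in which the Schur module $S_\lambda V$ occurs
$f^\lambda$ times, for each $\lambda\vdash m$. Grade $V^{\otimes m}$ by giving
$b_u$ the degree $z(u)$. This grading comes from a one-parameter subgroup of
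$\mathrm{GL}(V)$, so each summand is graded. The dimension of
$(S_\lambda V)_k$ is the number of semistandard tableaux of shape $\lambda$ with
entries in $\{0,\ldots,n-1\}$ and exactly $k$ zeros. It vanishes for
$k>\lambda_1$.

For $\xi\in\Q^{n-1}$, multiplication by $1+\sum\xi_ib_i$ is an element of
$\mathrm{GL}(V)$, and it acts on $V^{\otimes m}$ as multiplication by
$E_m(\xi)$. Hence multiplication by $\sigma_\nu$ preserves each summand. It
lowers degrees by $|\nu|$. The ideal of relations is
$\sum_{|\nu|>n-m}\sigma_\nu V^{\otimes m}$, so it lies in the sum of the
$(S_\lambda V)_k$ with $k<\lambda_1-(n-m)$. The dimension of the quotient is
therefore at least the number of pairs $(P,Q)$ in which $P$ has at least
$\lambda_1-(n-m)$ zeros. These pairs correspond to the admissible words.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-basis}]
By the two lemmas the admissible monomials span $R_n^{(m)}$ and are linearly
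independent over $\Q$. So they form a basis.

For the second statement we use the degeneration of $A$ to $R_n\otimes K$, as in
\cite{BS,Po}. The $K[t]$-algebra $K[t]+tA[t]$ has basis
$1,tb_1,\ldots,tb_{n-1}$, and its fibre at $t=0$ is $R_n\otimes K$. The
admissible monomials in this basis span the fibre at $0$ of its $m$-closure. By
Nakayama's lemma they also span the generic fibre $A^{(m)}\otimes_KK(t)$. There
they are scalar multiples of the $b_u$, and the claim follows.
\end{proof}

For $m=n$ a word is admissible exactly when the first row of $P$ consists of
zeros. So, putting $y_0=1$, we have
\begin{equation}\label{eq-genfun}
\sum_{u\text{ admissible}}y_{u_1}\cdots y_{u_n}
=\sum_{\lambda\vdash n}f^\lambda s_{\bar\lambda}(y_1,\ldots,y_{n-1}).
\end{equation}
By base change we obtain the answer to \cite[Question 2]{BS}.

\begin{Cor}\label{cor-max}
Over a field of any characteristic, the largest dimension of the $m$-closure of
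an algebra of rank $n$ is $D(n,m)$, and the base change of $R_n$ attains it. For
the Galois closure this dimension is
\[
D(n,n)=\sum_{\lambda\vdash n}f^\lambda s_{\bar\lambda}(1^{n-1}).
\]
\end{Cor}

\begin{Pro}\label{pro-asymp}
We have $D(n,n)=n^{\,n-(1+o(1))\sqrt n}$.
\end{Pro}
\begin{proof}
Fix $0<\varepsilon<1$. We use two results on the length of the longest
increasing subsequence of a uniformly random permutation of $n$ letters. The
probability that it exceeds $(2+\varepsilon)\sqrt n$ tends to zero \cite{VK}.
For large $n$, the probability that it is at most $(2-\varepsilon)\sqrt n$ is at
most $e^{-cn}$, where $c>0$ depends only on $\varepsilon$ \cite{DZ}.

Let $k=\lceil(2-\varepsilon)\sqrt n\rceil$, and let $u$ be a uniformly random
word of length $n$. If $u$ is admissible, then $z(u)\geq k$ or $\ell(u)<k$. The
first event has probability at most $\binom nkn^{-k}\leq1/k!$. Breaking ties at
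random turns $u$ into a uniformly random permutation with no increasing
subsequence longer than $\ell(u)$. So the second event has probability at most
$e^{-cn}$, and
\[
D(n,n)\leq n^n\,(1/k!+e^{-cn})=n^{\,n-(1-\varepsilon/2+o(1))\sqrt n}.
\]

Now let $k=\lceil(2+\varepsilon)\sqrt n\rceil$. Consider the $\lambda$ with
$\lambda_1=k$ for which $\mu=\bar\lambda$ fits in a $k\times k$ square. The hooks
in the first row of $\lambda$ have length at most $2k$. So the hook length
formula and the hook content formula give
\[
f^\lambda\geq \frac{(n-k)^k}{(2k)^k}\,f^\mu,\qquad
s_\mu(1^{n-1})\geq\frac{(n-k)^{n-k}}{(n-k)!}\,f^\mu .
\]
The sum of $(f^\mu)^2/(n-k)!$ over these $\mu$ is the probability that a random
permutation of $n-k$ letters has no monotone subsequence longer than $k$. It
tends to $1$, and so
\[
D(n,n)\geq(1-o(1))\,\frac{(n-k)^n}{(2k)^{k}}
=n^{\,n-(1+\varepsilon/2+o(1))\sqrt n}.\qedhere
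\]
\end{proof}

\section{The lower bound}\label{sec-lower}

An algebra need not deform to an \'etale one, so we look for a lower bound that
does not use deformations. For a local algebra $A$, Lemma \ref{lem-local} shows
that $\dim G(A)$ is the minimal number of generators of $A^{\otimes n}$ as a
$\Gamma^n$-module. The dimensions of this module and of this ring do not depend
on $A$, and the ring is much the smaller of the two.

\begin{Theo}\label{theo-lower}
Let $A$ be a $K$-algebra of rank $n$. Then
\[
\dim A^{(m)}\geq2^{-m}(n)_m\qquad\text{and}\qquad \dim G(A)\geq(e/4)^n\,n!.
\]
\end{Theo}
\begin{proof}
Suppose first that $A$ is local. The subring
$T=A^{\otimes m}\otimes\Gamma^{n-m}$ of $A^{\otimes n}$ contains $\Gamma^n$. Let
$E'=\prod_{p>m}(1+\gamma_p)$. Over $C=T/\Gamma^n_+T$ we have $E_mE'=1$. So the
coefficients of $E'$ lie in the image of $A^{\otimes m}$. They span the image of
$\Gamma^{n-m}$, and hence $A^{\otimes m}\to C$ is surjective. Over $C$ the
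polynomial $E_m^{-1}=E'$ has degree at most $n-m$, so by Lemma \ref{lem-local}
the algebra $C$ is a quotient of $A^{(m)}$.

By Nakayama's lemma, $T$ is generated over $\Gamma^n$ by $\dim C$ elements.
Therefore
\begin{equation}\label{eq-local}
\dim A^{(m)}\geq\frac{\dim T}{\dim\Gamma^n}
=n^m\binom{2n-m-1}{n-1}\binom{2n-1}{n-1}^{-1}
=(n)_m\prod_{j=1}^m\frac n{2n-j}.
\end{equation}
Each factor of the last product is at least $1/2$. For $m=n$ the logarithm of
the product is
\[
-\sum_{i=0}^{n-1}\log(1+i/n)\geq-n\int_0^1\log(1+x)\,dx=n\log(e/4).
\]

In general $A$ is a product of local algebras. The first inequality passes to
products by \eqref{eq-product} and the identity
$\sum_k\binom mk(n_1)_k(n_2)_{m-k}=(n_1+n_2)_m$. The second one does so by
\eqref{eq-rho}.
\end{proof}

\begin{Rem}
If $\rho(A)<1$, then $\rho(A^k)=\rho(A)^k$ is exponentially small in the rank of
$A^k$. So a positive answer to \cite[Question 3]{BS} is equivalent to the
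statement that $e/4$ can be replaced by every positive constant less than $1$.
\end{Rem}

We now refine the argument by counting with weights. Counts of this type
underlie the inequalities of Golod--Shafarevich and Vinberg (see \cite{Er}) and
of Fr\"oberg \cite{Fr}.

\begin{Def}\label{def-weighting}
Let $B$ be a local $K$-algebra with a basis as in Notation \ref{not-words}. A
\emph{weighting} consists of integers $v_0,\ldots,v_{r-1}$ and positive integers
$w_1,\ldots,w_{r-1}$ such that, for all $i\geq1$ and $j\geq0$, the product
$b_ib_j$ lies in the span of the $b_k$ with $v_k\geq w_i+v_j$. We put
\[
v(u)=\sum_pv_{u_p},\qquad w(\nu)=\sum_i\nu_iw_i,\qquad F(t)=\sum_it^{v_i}.
\]
For a set $U$ of words we put $U(t)=\sum_{u\in U}t^{v(u)}$.
\end{Def}

\begin{Ex}\label{ex-adic}
Choose the basis so that it contains a basis of each $\m^k$, and let $\deg b_i$
be the largest $k$ with $b_i\in\m^k$. Then $v_i=w_i=\deg b_i$ is a weighting,
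which we call \emph{$\m$-adic}. Here $F(t)=\sum_kh_kt^k$.
\end{Ex}

\begin{Lem}\label{lem-count}
Fix a weighting of $B$. Let $U$ be a set of words of length $N$ such that the
$b_u$ with $u\in U$ span $G_N(B)$. Then the Laurent series
\[
\frac1{1-t}\left(\frac{U(t)}{\prod_{i\geq1}(1-t^{w_i})}-F(t)^N\right)
\]
has non-negative coefficients.
\end{Lem}
\begin{proof}
By Nakayama's lemma the products $\sigma_\nu b_u$ with $u\in U$ span
$B^{\otimes N}$ over $K$. Fix an integer $c$, and let $W$ be the span of the
monomials $b_{u'}$ with $v(u')>c$. If $v(u)+w(\nu)>c$, then
$\sigma_\nu b_u\in W$. So the number of pairs $(u,\nu)$ with $u\in U$ and
$v(u)+w(\nu)\leq c$ is at least $\dim B^{\otimes N}/W$. The difference of these
two numbers is the coefficient of $t^c$ in the series.
\end{proof}

\begin{Pro}\label{pro-weighted}
For every weighting of $B$ and every real number $0<t<1$ we have
\[
\dim G_N(B)\geq\left(\frac{F(t)^2}{F(t^2)}\right)^{N}\prod_{i\geq1}(1-t^{w_i})^2.
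\]
\end{Pro}
\begin{proof}
Choose $U$ so that the $b_u$ with $u\in U$ form a basis of $G_N(B)$. Lemma
\ref{lem-count} gives $U(t)\geq F(t)^N\prod_i(1-t^{w_i})$. Since $U$ is a set of
words of length $N$, we also have $U(t^2)\leq F(t^2)^N$. The result follows from
the Cauchy--Schwarz inequality $U(t)^2\leq\#U\cdot U(t^2)$.
\end{proof}

\section{Algebras of large rank}\label{sec-large}

When the Hilbert function is sufficiently concentrated, Proposition
\ref{pro-weighted} gives more than $n!$. We show this for two classes of
algebras. Neither is assumed to be graded or generic.

\begin{Def}[Iarrobino \cite{Ia2}]
Let $A$ be a local $K$-algebra of embedding dimension $d=h_1\geq1$, with socle
$\mathfrak s$. Put $\tau_i=\dim(\mathfrak s\cap\m^i)/(\mathfrak s\cap\m^{i+1})$.
Put $p_k=\binom{k+d-1}{d-1}$ for $k\geq0$, and $p_k=0$ for $k<0$. We call $A$
\emph{compressed} if $h_k=\min\bigl(p_k,\sum_i\tau_ip_{i-k}\bigr)$ for all $k$.
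\end{Def}

\begin{Theo}\label{theo-large}
There is an absolute constant $n_0$ with the following property. Let $A$ be a
$K$-algebra of rank $n\geq n_0$ that satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $\dim A/\m^4\geq0.99\,n$ for some maximal ideal $\m$;
\item[(b)] $A$ is compressed, of embedding dimension at least $3$.
\end{enumerate}
Then $\dim G(A)\geq1.01^n\,n!$.
\end{Theo}

Local algebras of embedding dimension at most $2$ are smoothable \cite{Fo}, so
this implies part (3) of the theorem in the introduction. We treat first the
Hilbert functions that are concentrated in three consecutive degrees.

\begin{Lem}\label{lem-numeric}
Let $t=5/13$. For all real $a,b,c\geq0$ with $a+b+c=1$ we have
\[
\frac{(a+bt+ct^2)^2}{a+bt^2+ct^4}\,(1-t)^{2a}(1-t^2)^{2b}\geq\frac{64}{169}.
\]
\end{Lem}
\begin{proof}
Put $q=t^2$ and $\kappa=-2\log(1-t)/(1-q)=1.1395\ldots$. Let
$x=a+bt+cq\in[q,1]$ and $y=(1+q)x-q\in(0,1]$. Then
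\[
a+bt^2+ct^4=y-(1-t)(t-q)b,\qquad x-q=(1-q)a+(t-q)b.
\]
For $0\leq\delta<y$ we have $-\log(y-\delta)\geq-\log y+\delta$. So the logarithm
of the left hand side of the inequality is at least
\[
\psi(x)+b\,\bigl[(1-t+\kappa)(t-q)+2\log(1-q)\bigr],
\]
where $\psi(x)=2\log x-\log\bigl((1+q)x-q\bigr)-\kappa(x-q)$. The bracket equals
$0.095\ldots$, which is positive.

With $\eta=q/(1+q)$, the derivative $\psi'(x)$ has the sign of
$-\kappa x^2+(1+\kappa\eta)x-2\eta$. The roots of this polynomial are
$x_1=0.3387\ldots$ and $x_2=0.6676\ldots$. So the minimum of $\psi$ on $[q,1]$ is
attained at $x_1$ or at $1$. We have $\psi(x_1)=-0.959\ldots$ and
$\psi(1)=\log(64/169)=-0.971\ldots$.
\end{proof}

\begin{Pro}\label{pro-three}
Fix $j\geq1$. Let $B$ run through a sequence of local algebras over
algebraically closed fields, with $\m^{j+3}=0$, with $r=\dim B\to\infty$, and
with $\dim B/\m^j=o(r)$. Then, uniformly for $N\geq r$, we have
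\[
\dim G_N(B)\geq\Bigl(\bigl(\tfrac{64}{169}-o(1)\bigr)\,r\Bigr)^N.
\]
\end{Pro}
\begin{proof}
Take a basis as in Example \ref{ex-adic}, fix an integer $M\geq1$, and put
\[
v_i=\begin{cases}\deg b_i-j&\text{if }\deg b_i\geq j,\\
\deg b_i-j-M&\text{if }\deg b_i<j,\end{cases}
\qquad
w_i=\begin{cases}\deg b_i&\text{if }\deg b_i<j+2,\\
j+2+M&\text{if }\deg b_i=j+2.\end{cases}
\]
This is a weighting. Indeed, $v_i-\deg b_i$ is a non-decreasing function of
$\deg b_i$, which gives the required condition for multiplication by the $b_i$
of degree less than $j+2$. If $\deg b_i=j+2$, then $b_i\m=0$ and $v_i=w_i+v_0$.

Let $a,b,c$ be the proportions of the basis elements of $\m^j$ that have degree
$j$, $j+1$, $j+2$ respectively, and let $t=5/13$. The other basis elements number
$o(r)$ and have bounded weights. So
\[
F(t)=r\,(a+bt+ct^2+o(1)),\qquad F(t^2)=r\,(a+bt^2+ct^4+o(1)).
\]
Since $N\geq r$, we also have
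\[
\prod_{i\geq1}(1-t^{w_i})^{2/N}\geq(1-t)^{2a+o(1)}(1-t^2)^{2b}(1-t^M)^2.
\]
Proposition \ref{pro-weighted} and Lemma \ref{lem-numeric} give the claim with
$\frac{64}{169}(1-t^M)^2$ in place of $\frac{64}{169}$. As $M$ is arbitrary, we
are done.
\end{proof}

Next we treat Hilbert functions that are spread over many degrees.

\begin{Pro}\label{pro-long}
There is an absolute constant $s_0$ with the following property. Let $A$ be a
local $K$-algebra of rank $n$, and let $s\geq s_0$ be an integer. Suppose that
$h_k/\binom{k+2}2$ is non-decreasing for $0\leq k<s$, and that
$h_{s+k}\leq h_{s-k}$ for all $k\geq1$. Then $\dim G(A)\geq e^{-0.96n}\,n^n$.
\end{Pro}
\begin{proof}
We use the $\m$-adic weighting with $t=e^{-2/s}$. Put $Z_k=t^{k-s}=e^{2-2k/s}$
and $H=\sum_{k\leq s}h_k$, and define
\[
\varphi(Z)=Z-Z^2/4,\qquad L(Z)=-\log(1-e^{-2}Z).
\]
We claim that for large $s$ we have
\begin{align}
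\sum_{k\leq s}h_k\,\varphi(Z_k)&\geq\tfrac34H,\label{eq-one}\\
\sum_{1\leq k\leq s}h_k\,L(Z_k)&\leq0.293\,H,\label{eq-two}\\
\sum_{k>s}h_k\,(\tfrac23-Z_k)&\leq0.11\,H.\label{eq-three}
\end{align}

Suppose a sequence $\theta_0,\ldots,\theta_{s-1}$ is negative before some index
$k_0$ and non-negative from $k_0$ on. With $c=h_{k_0}/\binom{k_0+2}2$ we have
$h_k\theta_k\geq c\binom{k+2}2\theta_k$ for all $k<s$. So
$\sum_{k<s}\binom{k+2}2\theta_k\geq0$ implies $\sum_{k<s}h_k\theta_k\geq0$. We
apply this to the three sequences
\[
\varphi(Z_k)-\tfrac34=\tfrac14(Z_k-1)(3-Z_k),\qquad
0.293-L(Z_{\max(k,1)}),\qquad
0.11-(\tfrac23-Z_k^{-1})_+,
\]
where $x_+=\max(x,0)$. Each of them changes sign at most once, in the required
direction. After division by $s^3/6$, the sums $\sum_{k<s}\binom{k+2}2\theta_k$
converge to integrals against $3x^2\,dx$ on $[0,1]$. The three limits are
positive, because
\begin{align*}
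\int_0^13x^2\,\varphi(e^{2-2x})\,dx
&=\tfrac34(e^2-5)-\tfrac3{128}(e^4-13)=0.816\ldots,\\
\int_0^13x^2\,L(e^{2-2x})\,dx
&=\sum_{i\geq1}\frac{3\bigl(1-e^{-2i}(1+2i+2i^2)\bigr)}{4i^4}=0.2924\ldots,\\
\int_0^13x^2\,(\tfrac23-e^{2x-2})_+\,dx&=0.1009\ldots.
\end{align*}
Since $Z_s=1$, $\varphi(1)=3/4$ and $L(1)<0.146$, this proves \eqref{eq-one} and
\eqref{eq-two}. For \eqref{eq-three} we also use $h_{s+k}\leq h_{s-k}$ and
$Z_{s+k}=Z_{s-k}^{-1}$. How large $s$ must be does not depend on $A$.

Put $\alpha=H/n$ and $\beta=\frac1n\sum_{k>s}h_kZ_k$. Then
$\frac12\leq\alpha\leq1$ and $\alpha+\beta\leq1$. For $0\leq Z\leq1$ we have
$\varphi(Z)\geq\frac34Z$ and, by convexity, $L(Z)\leq0.146\,Z$. Using the
inequality $x^2/y\geq x-y/4$, valid for $y>0$, we get
\[
\frac{F(t)^2}{F(t^2)}=\frac{(\sum_kh_kZ_k)^2}{\sum_kh_kZ_k^2}
\geq\sum_kh_k\,\varphi(Z_k)\geq\tfrac34(\alpha+\beta)\,n.
\]
As $L(Z_k)=-\log(1-t^k)$, Proposition \ref{pro-weighted} gives
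\[
\tfrac1n\log\dim G(A)-\log n\geq
\log\bigl(\tfrac34(\alpha+\beta)\bigr)-0.586\,\alpha-0.292\,\beta.
\]
The right hand side increases with $\beta$ in the range $0<\alpha+\beta\leq1$. So
by \eqref{eq-three} we may replace $\beta$ by $\frac23(1-\alpha)-0.11\,\alpha$.
The result is a concave function of $\alpha$, with value $-0.912\ldots$ at
$\frac12$ and value $-0.958\ldots$ at $1$. Hence it exceeds $-0.96$ on
$[\frac12,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-large}]
If the theorem fails, there is a sequence of algebras with $n\to\infty$ and
$\rho(A)<1.01^n$, all satisfying (a) or all satisfying (b). We derive a
contradiction in each case, using $N!=(N/e)^Ne^{o(N)}$.

In case (a) write $A=A_1\times A_2$, where $A_1$ is the localization at $\m$, and
let $N=\dim A_1$. The algebra $B=A/\m^4$ is a quotient of $A_1$, and
$0.99\,n\leq\dim B\leq N\leq n$. Since $G(A_1)$ maps onto $G_N(B)$, Proposition
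\ref{pro-three} with $j=1$ gives
\[
\rho(A_1)\geq\bigl(0.99\cdot\tfrac{64}{169}\,e-o(1)\bigr)^N\geq1.019^{\,0.99n}
\]
for large $n$. Theorem \ref{theo-lower} gives $\rho(A_2)\geq(e/4)^{0.01n}$. By
\eqref{eq-rho} we get $\rho(A)\geq1.014^n$.

In case (b) let $s\geq2$ be the least integer with $h_s<p_s$. Then
$\sum_i\tau_ip_{i-s}<p_s$, so $\tau_i=0$ for $i\geq2s$. For $l\geq0$ the ratio
$p_{l+1}/p_l=(l+d)/(l+1)$ decreases with $l$. Hence
$p_{i-s-k}\,p_s\leq p_{i-s}\,p_{s-k}$ for $i<2s$ and $k\geq1$, and
\[
h_{s+k}\leq\sum_i\tau_ip_{i-s-k}\leq p_{s-k}=h_{s-k}.
\]
Since $d\geq3$, the same ratio shows that $p_k/\binom{k+2}2$ is non-decreasing.
If $s\geq s_0$ along a subsequence, Proposition \ref{pro-long} gives
$\rho(A)\geq e^{0.04n-o(n)}$ there.

Otherwise we may assume that $s$ is constant. Then $d\to\infty$, because
$n\leq2\sum_{k\leq s}p_k$. Both $\dim A/\m^{s-1}$ and $\dim\m^{s+2}$ are at most
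$\sum_{k\leq s-2}p_k$, which is $o(p_{s-1})$ and hence $o(n)$. Proposition
\ref{pro-three}, applied to $B=A/\m^{s+2}$ with $j=s-1$ and $N=n$, gives
$\rho(A)\geq(\frac{64}{169}\,e-o(1))^n$. As $\frac{64}{169}\,e>1.029$, this is
again a contradiction.
\end{proof}

\section{Examples and explicit computations}\label{sec-examples}

We compare Theorem \ref{theo-basis} with the machine computations in \cite{Gi}.
Then we combine it with Lemma \ref{lem-count} to treat the first ranks in which
non-smoothable algebras exist.

\begin{Ex}
Let $n=6$ and $m=4$, so that $u$ is admissible if $\ell(u)\leq z(u)+2$. The
numbers of admissible words with $0,1,2,3,4$ zeros are $240,465,150,20,1$. So
$D(6,4)=876$. In the same way we find the values in Table \ref{table-max}. They
agree with the values for $R_n$ in characteristic zero listed in \cite{Gi},
except that the last one is printed there as $1875$. The value $1857$ is the one
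given in \cite{BS}.
\end{Ex}

\begin{table}[ht]
\small\centering
\begin{tabular}{c||c|c|c|c}
$n$&$m=2$&$m=3$&$m=4$&$m=5$\\
\hline\hline
$3$&$6$&&&\\
$4$&$16$&$32$&&\\
$5$&$25$&$105$&$220$&\\
$6$&$36$&$216$&$876$&$1857$
\end{tabular}
\medskip
\caption{The maximal dimension $D(n,m)$.}\label{table-max}
\end{table}

\begin{Pro}\label{pro-low-degree}
Let $A$ be a local $K$-algebra of rank $n$. Put $c=\lfloor(n+1)/2\rfloor$ and
\[
\chi(t)=\sum_k\chi_kt^k=\Bigl(\sum_kh_kt^k\Bigr)^n\prod_{k\geq1}(1-t^k)^{h_k}.
\]
Then $\dim G(A)\geq\chi_0+\chi_1+\cdots+\chi_{c+1}$.
\end{Pro}
\begin{proof}
Let $y=(y_1,\ldots,y_{n-1})$ and $\lambda\vdash n$. Write $s_\lambda(1,y)$ as a
quotient of two determinants, and expand the numerator along the row of the
first variable. This gives
\[
s_\lambda(1,y)\prod_j(1-y_j)=\sum_{i=1}^n(-1)^{i-1}
s_{(\lambda_1+1,\ldots,\lambda_{i-1}+1,\lambda_{i+1},\ldots,\lambda_n)}(y).
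\]
The first term is $s_{\bar\lambda}(y)$. For $i\geq2$ the $i$-th term has degree
$n-\lambda_i+i-1\geq n/2+1>c$. Multiply by $f^\lambda$ and sum over $\lambda$. We
find that $(1+\sum_jy_j)^n\prod_j(1-y_j)$ agrees with \eqref{eq-genfun} in
degrees at most $c$. Now take the $\m$-adic weighting and substitute
$y_j=t^{\deg b_j}$. It follows that for $k\leq c$ there are exactly $\chi_k$
admissible words $u$ with $v(u)=k$.

By Theorem \ref{theo-basis} there is a set $U$ of admissible words whose
monomials form a basis of $G(A)$. Write $U(t)=\sum_kg_kt^k$. Then
$g_k\leq\chi_k$ for $k\leq c$. On the other hand, Lemma \ref{lem-count} shows
that the lowest non-zero coefficient of $U(t)-\chi(t)$, if there is one, is
positive. So $g_k=\chi_k$ for $k\leq c$, and $g_{c+1}\geq\chi_{c+1}$.
\end{proof}

\begin{Theo}\label{theo-ten}
Let $K$ have characteristic zero, and let $A$ be a $K$-algebra of rank
$n\leq10$. Then $\dim G(A)\geq n!$.
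\end{Theo}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. The algebra $A$ defines a
point of the Hilbert scheme of $n$ points in $\mathbb A^{n-1}_K$. By
semicontinuity we may assume that it is a general point of an irreducible
component. If $A$ is not local, we conclude by \eqref{eq-rho} and induction.

For $2\leq n\leq10$, the only components whose general point is local are those
whose general point has Hilbert function $(1,4,3)$, $(1,5,3)$ or $(1,6,3)$. This
is due to Cartwright, Erman, Velasco and Viray \cite{CEVV} for $n\leq8$, and to
Ga{\l}\k{a}zka, Keneshlou and \v{S}ivic \cite{GKS} for $n=9,10$. Table
\ref{table-chi} lists the coefficients $\chi_0,\ldots,\chi_{c+1}$ in these three
cases. In each case their sum exceeds $n!$, so Proposition \ref{pro-low-degree}
completes the proof.
\end{proof}

\begin{table}[ht]
\small\centering
\begin{tabular}{c||r|r|r}
&$(1,4,3)$&$(1,5,3)$&$(1,6,3)$\\
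\hline\hline
$\chi_0$&$1$&$1$&$1$\\
$\chi_1$&$28$&$40$&$54$\\
$\chi_2$&$347$&$709$&$1302$\\
$\chi_3$&$2472$&$7265$&$18358$\\
$\chi_4$&$10870$&$46766$&$165858$\\
$\chi_5$&$28304$&$188939$&$980238$\\
$\chi_6$&&$419636$&$3608118$\\
\hline
sum&$42022$&$663356$&$4773929$\\
$n!$&$40320$&$362880$&$3628800$
\end{tabular}
\medskip
\caption{The lower bound of Proposition \ref{pro-low-degree}.}\label{table-chi}
\end{table}

\end{document}
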